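\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\term}[1]{\emph{#1}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\rows}[2]{\left(\begin{matrix} #1 \\ #2 \end{matrix}\right)}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The Diameter of Rauzy Classes]{An Optimal Effective Form of the Kontsevich-Zorich-Boissy Classification of Rauzy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of Kontsevich, Zorich and Boissy decides whether two permutations are connected by Rauzy Moves. We determine, up to an absolute constant factor, how many moves are needed. When moves may be used in both directions, every Rauzy Class $\RRR$ on $n$ letters, labeled or not, has diameter comparable to $n+\log\#\RRR$. The same holds for non-labeled Extended Rauzy Classes. In particular $O(n\log n)$ moves always suffice, where the previous bound was quadratic, and this order is attained by every non-hyperelliptic class without marked points.
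\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SecIntro}

The induction introduced by Rauzy \cite{Rau} replaces an Interval Exchange Transformation by a first return map. It acts on the underlying permutation by one of two moves, and the orbits of these moves are the Rauzy Classes. Two further moves, acting on the left, give the Extended Rauzy Classes. Through Veech's construction \cite{Vee}, the latter correspond to connected components of strata of Abelian Differentials.

Kontsevich and Zorich \cite{KZ} classified Extended Rauzy Classes, and Boissy \cite{Boi12} classified Rauzy Classes. Two irreducible permutations lie in the same Rauzy Class exactly when they share
\begin{enumerate}
\item the degrees of their singularities,
\item their type, which records hyperellipticity and spin parity, and
\item the degree of the marked singularity.
\end{enumerate}
For Extended Rauzy Classes the last item is dropped. Boissy also treated labeled classes \cite{Boi13}. Fickenscher \cite{Fic} gave a combinatorial proof of the classification by means of switch moves, and De Mourgues and Sportiello \cite{DS} gave another.

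These theorems say that a path exists, and one may ask how long it has to be. As in \cite{DS}, the \term{distance} between two elements of a class is the least number of moves and inverse moves that connect them. De Mourgues \cite[Theorem 51]{DM3} proved that on $n$ letters there is always a path made of at most $27n$ powers of moves, and that a linear number of powers can be necessary. A single power may contain about $n$ moves, so this bounds the diameter by $O(n^2)$. To our knowledge, no better bound has appeared. In the other direction, counting vertices gives a lower bound of order $\log\#\RRR$, which is at most of order $n\log n$.

This work closes the gap for every class. Below, $g$ is the genus and $m$ is the number of marked points (singularities of degree zero). Classes of genus one count as hyperelliptic.

\begin{thm}\label{ThmMain}
There are absolute constants $c,C>0$ with the following property. If $\RRR$ is a labeled Rauzy Class, a non-labeled Rauzy Class or a non-labeled Extended Rauzy Class on $n\geq3$ letters, then
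$$ c\,(n+\log\#\RRR)\leq\diam\RRR\leq C\,(n+\log\#\RRR).$$
Up to absolute constant factors, the diameter is given by the following table.
$$\begin{array}{l|c|c}
 & \text{hyperelliptic} & \text{non-hyperelliptic}\\ \hline
\text{non-labeled or extended} & n & n+g\log g\\
\text{labeled} & n+m\log(m+1) & n\log n
\end{array}$$
In particular, two permutations with the same Kontsevich-Zorich-Boissy invariants are connected by $O(n\log n)$ Rauzy Moves and inverse Rauzy Moves.
\end{thm}

The classification is an input to the proof, and we do not reprove it. We make no attempt to optimize the constants. All constants implied by $O(\cdot)$ are absolute.

\subsection{Outline of Paper}

Section \ref{SecBackground} describes a standard pair as a factorization of a fixed permutation $\sigma$ into two long cycles, a point of view used for enumeration by Delecroix \cite{Del}. Switch moves and the operations of adding and removing letters are taken from \cite{Fic}; a related move appears in \cite{Boi14,DM3}. The first new tool is the \term{walk}, which rearranges many parts of a pair at a cost equal, up to a factor of two, to the number of letters moved.

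Section \ref{SecToken} sets aside $21$ letters as a \term{token}. The token can be carried along a row cheaply, and it absorbs both the hyperelliptic obstruction and the parity obstruction. With its help, changes on a bounded set of letters can be made without moving the long words between them.

Section \ref{SecSplit} is the core of the paper. It shows that a pair can be cut into two independent parts of comparable size in a linear number of moves. Repeated halving then gives the bound $O(n\log n)$. Halving was used in the same way by Disarlo and Parlier \cite{DP} for flip graphs of triangulated surfaces. A flip of a triangulation may be made anywhere, while a Rauzy Move acts only at the end of a row, so the cutting step here is different.

Section \ref{SecProof} treats marked points, gives the lower bounds and proves Theorem \ref{ThmMain}. Section \ref{SecFurther} shows that inverse moves cannot be dispensed with.

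\section{Background and Definitions}\label{SecBackground}

Permutations are composed from right to left. We write $\#\ol{w}$ for the length of a word $\ol{w}$.

\subsection{Rauzy Classes and Extended Rauzy Classes}

Let $\AAA$ be an alphabet with $n\geq3$ letters. A \term{pair} consists of two orderings of $\AAA$, the top row (row $0$) and the bottom row (row $1$). It is \term{irreducible} if for no $0<k<n$ the first $k$ letters of the two rows form the same set.

Suppose that row $\eps$ of an irreducible pair ends with $w$. The \term{Rauzy Move} of type $\eps$ takes the last letter of the other row and inserts it immediately after $w$ in that row. Its inverse takes the letter following $w$ in the other row and puts it at the end. Left Rauzy Moves are the mirror images of these moves.

A \term{labeled Rauzy Class} is an orbit of Rauzy Moves. Identifying pairs that differ by a renaming of the letters gives permutations and \term{non-labeled Rauzy Classes}. Allowing Left Rauzy Moves as well gives \term{Extended Rauzy Classes}, which are always non-labeled in this paper.

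In a labeled Rauzy Class the first letter $a$ of the top row and the first letter $z$ of the bottom row never change. A pair is \term{standard} if its top row ends with $z$ and its bottom row ends with $a$. We begin by estimating the cost of Rauzy's procedure for finding one.

\begin{lem}\label{LemStandard}
Every irreducible pair is at distance at most $5n$ from a standard pair.
\end{lem}

\begin{proof}
Suppose that the last letter of row $\eps$ has position $k>1$ in row $1-\eps$. Among the letters after position $k$ in row $1-\eps$, let $y$ be the one whose position $k'$ in row $\eps$ is smallest. Irreducibility gives $k'<k$. If $y$ has position $j$ in row $1-\eps$, then $j-k$ inverse moves of type $\eps$ bring $y$ to the end of that row. They permute only the positions after $k$. Repeating with the rows exchanged gives $k_1>k_2>\dots>k_r=1$, where step $i$ costs $j_i-k_i$.

For $i\geq3$ we have $j_i\leq k_{i-2}$. Indeed, the letter chosen in step $i$ has position $k_{i+1}<k_{i-1}$ in the other row, and step $i-1$ did not move it. If $j_i>k_{i-2}$, it would have been a better choice in step $i-2$. The steps therefore cost at most $2n+\sum_{i\geq3}(k_{i-2}-k_i)\leq4n$.

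Now the last letter of one row is the first letter of the other, and at most $n$ further moves give a standard pair.
\end{proof}

\subsection{States, Switch Moves and Walks}

\begin{defn}
Let $\sigma$ be an even permutation of a finite set $S$. A \term{state} is a permutation $\alpha$ of $S$ such that $\alpha$ and $\beta=\sigma^{-1}\alpha$ each consist of a single cycle. The set of states is $F(\sigma)$. We regard $\alpha$ and $\beta$ as cyclic words, called the top and bottom rows of the state.
\end{defn}

Take $S=\AAA\setminus\{z\}$. For $\alpha\in F(\sigma)$ and $b\in S$, define the pair
$$[\alpha,b]=\rows{a\quad\alpha(a)\quad\cdots\quad\alpha^{-1}(a)\quad z}{z\quad\beta(b)\quad\cdots\quad\beta^{-1}(b)\quad b}.$$
We call $b$ the \term{cursor}. A move of type $0$ or its inverse shifts the cursor by one step along the bottom row.

Every standard pair is $[\alpha,a]$ for a unique $\sigma$ and $\alpha\in F(\sigma)$. This $\sigma$ is the first return to $S$ of Veech's invariant, so it is the same for all standard pairs of a labeled class \cite[Proposition 2.10]{Fic}. A cycle of $\sigma$ of length $\ell$ corresponds to a singularity of degree $\ell-1$, and the cycle containing $a$ corresponds to the marked singularity. We call fixed points of $\sigma$ \term{marked letters}. They are the letters with the same predecessor in both rows. The other letters form the \term{support} of $\sigma$.

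For $b\neq c$, the \term{arc} $(b,c]_\alpha$ is the word $\alpha(b)\,\alpha^2(b)\cdots c$, ending at the first occurrence of $c$.

\begin{lem}\label{LemWalk}
Let $\alpha\in F(\sigma)$ and $k\geq1$, and let $b_1,c_1,\dots,b_k,c_k,b_{k+1}$ be distinct letters. Put $U_i=(b_i,c_i]_\alpha$ and $V_i=(c_i,b_{i+1}]_\beta$ for $1\leq i\leq k$. Suppose that
\begin{itemize}
\item the $U_i$ are pairwise disjoint and contain neither $a$ nor any $b_j$, and
\item the $V_i$ are pairwise disjoint and contain neither $b_1$ nor any $c_j$.
\end{itemize}
Let $\tau$ be the cycle $(b_1~c_1~b_2~\cdots~c_k~b_{k+1})$. Then $\alpha\tau\in F(\sigma)$. Its top row is obtained by removing the $U_i$ and inserting $U_1\cdots U_k$ after $b_{k+1}$. Its bottom row is obtained by removing the $V_i$ and inserting $V_1\cdots V_k$ after $b_1$.

The distance from $[\alpha,b_1]$ to $[\alpha\tau,b_{k+1}]$ is at most $\sum_i(2\,\#U_i+\#V_i)$. If $k=1$, then $\#V_1$ may be replaced by $\#(b_2,b_1]_\beta$.
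\end{lem}

\begin{proof}
Start from $[\alpha,b_1]$. The bottom row ends with $b_1$, and $b_1$ is followed by $U_1$ in the top row, because $a\notin U_1$. So $\#U_1$ inverse moves of type $1$ carry $U_1$ to the end of the top row, which then ends with $c_1$. In the bottom row $c_1$ is followed by $V_1$, because $b_1\notin V_1$. So $\#V_1$ inverse moves of type $0$ carry $V_1$ to the end of the bottom row, which then ends with $b_2$.

By the hypotheses, the same steps can be made for $i=2,\dots,k$. The top row then ends with $zU_1\cdots U_k$ and the bottom row with $b_1V_1\cdots V_k$. Now $\sum\#U_i$ moves of type $1$ place $U_1\cdots U_k$ after $b_{k+1}$. Reading off successors shows that the new cyclic rows are $\alpha\tau$ and $\beta\tau$.

If $k=1$, the part of the bottom row after $c_1$ is $V_1$ followed by $(b_2,b_1]_\beta$. These two words can also be exchanged by $\#(b_2,b_1]_\beta$ moves of type $0$.
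\end{proof}

We call this path a \term{walk}. The case $k=1$ has its own name.

\begin{defn}
A triple $(b,c,d)$ of distinct letters is \term{admissible} if the letters occur in this cyclic order in both rows. The corresponding \term{switch} replaces $\alpha$ by $\alpha\,(b~c~d)$. We write $\alpha\sim\alpha'$, and call the states \term{equivalent}, if they are connected by switches.
\end{defn}

The inverse of a switch is a switch. The inner switch moves of \cite{Fic} are those with $a$ in the triple. A triple can always be rotated so that $a\notin(b,c]_\alpha$, so every switch costs $O(n)$ moves by Lemma \ref{LemWalk}.

\subsection{Adding and Removing Letters}

Let $Y\subseteq S$ be non-empty. The \term{restriction} $\alpha_Y$ is obtained by deleting the letters outside $Y$ from the cyclic word $\alpha$. Define $\beta_Y$ likewise, and put $\sigma_Y=\alpha_Y\beta_Y^{-1}$. The \term{top segment} of $y\in Y$ consists of the maximal word in $S\setminus Y$ that precedes $y$ in $\alpha$, followed by $y$. Bottom segments are defined in the same way. Two states \term{agree outside} $Y$ if they take the same values on $S\setminus Y$.

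\begin{lem}\label{LemRestrict}
The states that agree with $\alpha$ outside $Y$ have the same segments and the same $\sigma_Y$. Restriction is a bijection from these states onto $F(\sigma_Y)$. Under this bijection, a switch in $F(\sigma_Y)$ corresponds to the switch with the same triple in $F(\sigma)$.
\end{lem}

\begin{proof}
The segments depend only on the values of $\alpha$ and $\beta=\sigma^{-1}\alpha$ outside $Y$. For $y\in Y$, let $x$ be the first letter of the top segment of $y$. Then $\sigma_Y^{-1}(y)$ is the letter whose bottom segment begins with $\sigma^{-1}(x)$. So $\sigma_Y$ is determined by the segments.

The same rule shows that if each letter of a state in $F(\sigma_Y)$ is replaced by its segment in each row, the result is in $F(\sigma)$. This is the inverse of restriction. A switch on letters of $Y$ moves whole segments, which gives the last claim.
\end{proof}

In particular, if the same words in new letters are inserted before the same letters of two equivalent states, the resulting states are equivalent. The next lemma produces states with prescribed values.

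\begin{lem}\label{LemComplete}
Let $\sigma$ be an even permutation of $S$ and let $\alpha_0$ be any permutation of $S$. Suppose that $\alpha_0$ and $\beta_0=\sigma^{-1}\alpha_0$ have $k$ cycles in total, and that none of these cycles is contained in $P\subseteq S$. Then some $\alpha\in F(\sigma)$ agrees with $\alpha_0$ on $P$ and differs from $\alpha_0$ at no more than $2k$ letters.
\end{lem}

\begin{proof}
Suppose that both permutations have at least two cycles. Their cycles give two non-trivial partitions of $S\setminus P$, and for any two non-trivial partitions of a set there are two elements separated by both. Multiplying on the right by the transposition of these letters merges two cycles in each permutation.

Suppose that one permutation is a single cycle and the other is not. They have the same sign, so the other has at least three cycles. Choose letters $b,c,d\notin P$ in three of these, in the cyclic order of the single cycle. Multiplying on the right by $(b~c~d)$ preserves the single cycle and merges the three.

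In each case $k$ drops by two, at most three values change, and the condition on $P$ is preserved.
\end{proof}

If $\alpha_0$ differs from a state at $j\geq1$ letters, then each cycle of $\alpha_0$ or $\beta_0$ contains one of those letters, and so $k\leq2j$.

\begin{defn}
A state is \term{flexible} if it has an admissible triple of letters in the support of $\sigma$.
\end{defn}

\begin{lem}\label{LemMarked}
\begin{itemize}
\item[(a)] If a non-empty set $X$ contains the support, then $\sigma_X=\sigma|_X$, and $\alpha\sim\alpha'$ if and only if $\alpha_X\sim\alpha'_X$. Equivalent states that are not flexible have the same restriction to the support, and flexibility is preserved by equivalence.
\item[(b)] If a restriction of $\alpha$ is flexible, then $\alpha$ is flexible. Every flexible state has a flexible restriction to at most nine letters.
\end{itemize}
\end{lem}

\begin{proof}
(a) The rows of $\alpha$ are obtained from those of $\alpha_X$ by attaching, after each letter of $X$, the same word of marked letters in both rows. A marked letter $y$ with predecessor $d$ is moved to follow any other letter $b$ by the switch $(d,y,b)$. Hence states with the same restriction are equivalent, and Lemma \ref{LemRestrict} gives one implication.

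Conversely, given an admissible triple, replace each letter outside $X$ by the letter of $X$ to which its word is attached. If the three resulting letters are distinct, the restriction undergoes the switch on them. Otherwise it does not change. Finally, $\alpha$ fails to be flexible exactly when its restriction to the support admits no switch.

(b) A state fails to be flexible exactly when its rows consist of the same words arranged in opposite cyclic orders. This property passes to restrictions. For the second claim, restrict to an admissible triple in the support together with the predecessors of its letters in both rows. The three letters remain non-marked.
\end{proof}

\subsection{Invariants For Rauzy Classes}

We collect the known results that will be used.

\begin{thm}\label{ThmKnown}
\begin{itemize}
\item[(i)] \cite{KZ,Boi12}, \cite[Section 4]{Fic}. The list of cycle lengths of $\sigma$ and the type are complete invariants of Extended Rauzy Classes. Together with the length of the cycle containing $a$, they are complete invariants of non-labeled Rauzy Classes. For a given list there are at most two non-hyperelliptic types if all lengths are odd, and at most one otherwise.
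\item[(ii)] \cite{Boi13}. Let $G$ be the group of permutations of $S$ that commute with $\sigma$ and fix $a$. A non-hyperelliptic labeled class covers its non-labeled class with degree $\#G$ if all cycles of $\sigma$ have odd length, and with degree $\#G/2$ otherwise.
\item[(iii)] \cite[Proposition 5.1]{Fic}. Two standard pairs in the same labeled Rauzy Class are connected by inner switch moves.
\item[(iv)] \cite[Lemma 4.8]{Fic}. The class of $[\alpha,a]$ is hyperelliptic if and only if the rows of $\alpha$ consist of the same words arranged in opposite cyclic orders.
\item[(v)] For a pair $\pp$ and $v\in\mathbb{Z}_2^{\AAA}$, let $Q_\pp(v)=\sum_x v_x+\sum v_xv_y$, where the second sum runs over the sets $\{x,y\}$ whose letters occur in opposite orders in the two rows. Then $\Gamma(\pp)=\sum_v(-1)^{Q_\pp(v)}$ is constant on Rauzy Classes \cite[Proposition 2.17]{Fic}. It is non-zero when $\sigma$ is a single cycle \cite[Theorem 13]{DM2}.
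\end{itemize}
\end{thm}

By (iii) and Lemma \ref{LemWalk}, $\alpha\sim\alpha'$ if and only if $[\alpha,a]$ and $[\alpha',a]$ lie in the same labeled Rauzy Class. This holds for any choice of the letter $a\in S$. By (iv), the flexible states are those of non-hyperelliptic classes.

\begin{prop}\label{PropTwo}
The flexible states in $F(\sigma)$ form at most two equivalence classes.
\end{prop}

\begin{proof}
Fix $a$. Suppose that $[\alpha,a]$ and $[\alpha',a]$ have the same non-labeled class. Then the labeled class of the first contains a renaming of the second, and this renaming lies in $G$. So $G$ acts transitively on the labeled classes in question, and the order of a stabilizer is the covering degree. By (i) and (ii), we have either at most two non-labeled classes with one labeled class over each, or at most one with two labeled classes over it.
\end{proof}

\subsection{Flips}

\begin{defn}
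Suppose that $p_1,p_2,p_3,p_4$ occur in this cyclic order in $\alpha$ and in the opposite cyclic order in $\beta$. The \term{flip} of $\alpha$ on these letters is $\alpha^*=\alpha\,(p_1~p_3)(p_2~p_4)$.
\end{defn}

The flip exchanges the top arcs $(p_1,p_2]$ and $(p_3,p_4]$, and the bottom arcs $(p_4,p_3]$ and $(p_2,p_1]$. Hence $\alpha^*\in F(\sigma)$. On the four letters it acts by
$$\rows{p_1~p_2~p_3~p_4}{p_4~p_3~p_2~p_1}\longmapsto\rows{p_1~p_4~p_3~p_2}{p_4~p_1~p_2~p_3}.$$
For consecutive letters this is the replacement of a $4$-block by two $2$-blocks that appears in \cite[Appendix A]{Fic}.

\begin{lem}\label{LemFlip}
If $\#S\geq5$, a state is never equivalent to a flip of itself.
\end{lem}

\begin{proof}
\textbf{Case 1:} \textit{The four letters form the words $p_1p_2p_3p_4$ in $\alpha$ and $p_4p_3p_2p_1$ in $\beta$.} Every cycle of $\sigma$ then contains a letter other than the four. Suppose that two such letters $x,y$ lie in different cycles. Insert a new letter $e$ just before $x$ in the top row and just before $y$ in the bottom row, in both $\alpha$ and $\alpha^*$. The new $\sigma$ sends $\sigma^{-1}(x)\mapsto e\mapsto\sigma(y)$ and $y\mapsto x$, so the two cycles are merged. Such insertions preserve equivalence, so we may assume that $\sigma$ is a single cycle.

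Choose $a$ outside the four letters. Write $v=(w,v')$, where $w$ consists of the four coordinates $v_{p_i}$ and $|w|$ is their sum. Any other letter crosses all of the four or none. So for both $[\alpha,a]$ and $[\alpha^*,a]$,
$$Q(v)=Q_4(w)+|w|\,\lambda(v')+Q'(v'),$$
with the same $\lambda$ and $Q'$. For either value of $\lambda$, the sum $\sum_w(-1)^{Q_4(w)+|w|\lambda}$ is $-4$ before the flip and $4$ after it. The flip therefore changes the sign of $\Gamma$, which is non-zero.

\textbf{Case 2:} \textit{The general case.} Take five new letters. Insert $q_1q_2q_3q_4x$ just before $p_1$ in the top row, and $q_4q_3q_2q_1x$ just before $p_4$ in the bottom row. Call the result $\alpha^{00}$. Let $\alpha^{10}$ be its flip on the $p_i$, and let $\alpha^{11}$ be the flip of $\alpha^{10}$ on the $q_i$. The restriction of $\alpha^{00}$ to the nine named letters is
$$\rows{p_1~p_2~p_3~p_4~q_1~q_2~q_3~q_4~x}{p_4~p_3~p_2~p_1~q_4~q_3~q_2~q_1~x}.$$
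All three restrictions are flexible, since no letter is marked and $(p_1,q_1,x)$ is admissible. By Case 1, the restriction of $\alpha^{10}$ is equivalent to neither of the other two. So those two are equivalent by Proposition \ref{PropTwo}, and $\alpha^{00}\sim\alpha^{11}$ by Lemma \ref{LemRestrict}.

If $\alpha\sim\alpha^*$, then also $\alpha^{00}\sim\alpha^{10}$. This gives $\alpha^{10}\sim\alpha^{11}$, contrary to Case 1.
\end{proof}

\section{Finding a Token in Each Class}\label{SecToken}

In this section and the next, the support of $\sigma$ has at least $100$ letters, and $\CCC\subseteq F(\sigma)$ is a fixed equivalence class of flexible states.

\subsection{Construction of the Token}

Choose letters $t_1,\dots,t_7,h_0,\dots,h_7$ in the support so that the fifteen sets $\{\sigma^{-1}(y),y,\sigma(y)\}$ attached to them are pairwise disjoint and avoid $a$. This can be done greedily, since $a$ rules out at most three letters and each choice rules out at most five. Write $h_i^+=\sigma(h_i)$, and define the words
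\begin{align*}
\ol{u}&=h_0^+\,t_1\,h_1^+\,t_2\,h_2^+\,t_3\,h_3^+\,t_4\,h_4^+\,t_5\,h_5^+\,t_6\,h_6^+\,t_7,\\
\ol{v}&=h_0\,t_4\,h_4\,t_3\,h_3\,t_2\,h_2\,t_1\,h_1\,t_6\,h_6\,t_5\,h_5\,t_7.
\end{align*}
Let $E$ be the set of the $21$ letters in these words, and let $R=S\setminus E$. Note that $R$ contains $a$, $h_7$, $h_7^+$ and all $\sigma^{\pm1}(t_j)$.

\begin{defn}
A state \term{carries the token} if its top row contains the word $\ol{u}\,h_7^+$ and its bottom row contains the word $\ol{v}\,h_7$.
\end{defn}

This condition prescribes the values of $\alpha$ on $E$ and nowhere else. For $t_i$ the two requirements $\alpha(t_i)=h_i^+$ and $\beta(t_i)=h_i$ are the same. For $0\leq i\leq6$, the word $\ol{u}$ prescribes $\alpha(h_i^+)$ to be one of the $t_j$, and $\ol{v}$ prescribes $\alpha(h_i)$ to be one of the $\sigma(t_j)$. The prescribed values are distinct, lie in the support and differ from $a$.

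Starting in $E$, the prescribed values of $\alpha$ lead to $h_7^+$ or to some $\sigma(t_j)$. Those of $\beta$ lead to $h_7$ or to some $\sigma^{-1}(t_j)$. So they close no cycle, and states carrying the token exist by Lemma \ref{LemComplete}.

These states agree outside $R$. By Lemma \ref{LemRestrict}, they share the permutation $\rho=\sigma_R$ and correspond bijectively to $F(\rho)$. We denote elements of $F(\rho)$ by $\gamma$, with bottom row $\delta=\rho^{-1}\gamma$.

Let $\alpha$ carry the token and let $\gamma=\alpha_R$. The letter $b_0=\alpha^{-1}(h_0^+)=\beta^{-1}(h_0)$ lies in $R$, since $h_0^+$ is not a prescribed value. So $\alpha$ is obtained from $\gamma$ as follows:
\begin{itemize}
\item Each of $h_0,\dots,h_6$ is inserted before a fixed $\sigma(t_j)$ in the top row, and each of $h_0^+,\dots,h_6^+$ before a fixed $\sigma^{-1}(t_j)$ in the bottom row. No letter receives two insertions in one row.
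\item The words $\ol{u}$ and $\ol{v}$ are inserted immediately after $b_0$ in the top and bottom rows.
\end{itemize}
For any $b\in R$, let $\Phi(\gamma,b)$ be the result of the same construction with $b$ in place of $b_0$. For $b\neq b_0$ it is obtained from $\alpha$ by the switch $(b_0,t_7,b)$, so it lies in $F(\sigma)$.

Let $\Phi^*(\gamma,b)$ be its flip on $t_1,t_2,t_3,t_4$. This flip only rearranges letters inside $\ol{u}$ and inside $\ol{v}$, keeping their first and last letters. The restrictions of $\Phi(\gamma,b)$ and $\Phi^*(\gamma,b)$ to $\{t_1,\dots,t_7\}$ have no marked letters, and $(t_1,t_5,t_7)$ is admissible in both. So the two states, and their restrictions to any set containing the $t_j$, are flexible. By Lemma \ref{LemFlip} and Proposition \ref{PropTwo}, exactly one of the two states lies in $\CCC$.

\begin{defn}
Let $\Psi(\gamma,b)$ be whichever of $\Phi(\gamma,b)$ and $\Phi^*(\gamma,b)$ lies in $\CCC$, and let $\pt{\gamma,b}$ be the pair $[\Psi(\gamma,b),b]$.
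\end{defn}

\begin{lem}\label{LemChoose}
Suppose that $\alpha\in\CCC$ agrees with $\Phi(\gamma,b)$ outside a set $Z$ containing $t_1,\dots,t_7$, and that $\alpha_Z$ is flexible. Then $\alpha$ is connected to $\Psi(\gamma,b)$ by at most $(\#Z)!$ switches on letters of $Z$.
\end{lem}

\begin{proof}
The restrictions of $\Phi(\gamma,b)$ and $\Phi^*(\gamma,b)$ to $Z$ are flexible and inequivalent. By Proposition \ref{PropTwo}, one of them is equivalent to $\alpha_Z$. A shortest sequence of switches visits no state of $F(\sigma_Z)$ twice. It lifts by Lemma \ref{LemRestrict}, and the lift ends in $\CCC$.
\end{proof}

\begin{prop}\label{PropInstall}
Let $\alpha\in\CCC$. Let $N$ be a possibly empty set of marked letters, with $a\notin N$, that forms a word immediately preceding $a$ in the top row. Then $[\alpha,a]$ is at distance $O(n)$ from some $\pt{\gamma,b}$, where $\gamma$ agrees with $\alpha$ on $N$ and $b\notin N$.
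\end{prop}

\begin{proof}
Give $\alpha$ the prescribed values on $E$ by at most $21$ exchanges of two values. The values on $N$ lie in $N\cup\{a\}$, so they are not affected. No cycle of either row is contained in $E\cup N$: the word on $N$ does not close up, and every orbit starting in $E$ leaves $E\cup N$.

Lemma \ref{LemComplete} with $P=E\cup N$ now gives a state $\Phi(\gamma,b)$ that carries the token, agrees with $\alpha$ on $N$ and differs from $\alpha$ at $O(1)$ letters. Here $b\notin N$, because $b$ is followed by $h_0^+$. Let $Z$ consist of those $O(1)$ letters, the $t_j$, and the at most nine letters given by Lemma \ref{LemMarked}(b). Lemma \ref{LemChoose} provides $O(1)$ switches, each of which costs $O(n)$ moves.
\end{proof}

\subsection{Moves With the Token}

In the statement below, arcs and segments are taken in the rows of $\gamma$, so only letters of $R$ are counted.

\begin{prop}\label{PropMoves}
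Let $\gamma\in F(\rho)$.
\begin{itemize}
\item[(a)] The distance from $\pt{\gamma,b}$ to $\pt{\gamma,\delta(b)}$ is $O(1)$.
\item[(b)] If $b_1,c_1,\dots,b_{k+1}\in R$ satisfy the hypotheses of Lemma \ref{LemWalk} for $\gamma$, then the distance from $\pt{\gamma,b_1}$ to $\pt{\gamma\tau,b_{k+1}}$ is $O\big(\sum_i(\#U_i+\#V_i)\big)$.
\item[(c)] Let $\gamma'\in F(\rho)$ agree with $\gamma$ outside $Y\subseteq R$. Let $f_1,f_2,f'\in Y$, not necessarily distinct, with $a$ in the top segment of $f_1$. Let $M$ be the total length of all segments except the top segments of $f_1,f_2$ and the bottom segment of $f'$. Then for $b,b'\in Y$, the distance from $\pt{\gamma,b}$ to $\pt{\gamma',b'}$ is at most $M+1$ times a constant that depends only on $\#Y$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{LemWalk} to the letters $b,t_7,\delta(b)$ in $\Psi(\gamma,b)$. The two arcs have length $14$ and at most $2$. The walk places the token and the cursor at $\delta(b)$.

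(b) Perform the walk on the same letters in $\Psi(\gamma,b_1)$. Its hypotheses still hold, and an arc of length $\ell$ in $\gamma$ now has length at most $2\ell+14$. The segments relative to $R$ are unchanged. The token lies at the start of the top segment of $\gamma(b_1)$ and of the bottom segment of $\delta(b_1)$. After the walk, these segments follow $b_{k+1}$. The resulting state lies in $\CCC$, so it is $\Psi(\gamma\tau,b_{k+1})$.

(c) By (a), the cursor can travel between any two letters of $Y$ at cost $O(M)$, going in the direction that does not cross the bottom segment of $f'$. We may therefore assume that $\gamma'(b')=\gamma(b)$. Then $\Psi(\gamma,b)$ and $\Phi(\gamma',b')$ agree outside $Z=Y\cup\{t_1,\dots,t_7\}$, and Lemma \ref{LemChoose} applies. It remains to perform each of its switches in $O(M+1)$ moves.

Consider the segments relative to $Z$, which do not change during these switches. The top segment of $f_1$ contains $a$. Apart from the top segments of $f_1,f_2$ and the bottom segment of $f'$, the segments have total length $O(M+1)$.

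The three letters of a switch cut the top row into three arcs, one of which contains neither $f_1$ nor $f_2$. Rotate the triple to $(x,y,w)$ so that this arc is $(x,y]$. It has length $O(M+1)$ and avoids $a$. One of the bottom arcs $(y,w]$ and $(w,x]$ avoids $f'$, and so has length $O(M+1)$. Move the cursor to $x$ without crossing the bottom segment of $f'$, and apply Lemma \ref{LemWalk} with $k=1$. After the last switch, move the cursor to $b'$ in the same way.
\end{proof}

\section{Splitting a Pair in Linearly Many Moves}\label{SecSplit}

We now work in $F(\rho)$, where no hyperelliptic or parity condition remains. The \term{cost} of a change is the distance between the corresponding pairs $\pt{\gamma,b}$.

\begin{defn}
A \term{window} of $\gamma$ is a set $Y\subseteq R$ with a letter $f\in Y$ whose top segment contains $a$. We put $f'=\rho_Y^{-1}(f)$. The \term{mass} of the window is the total length of all segments except the top segment of $f$ and the bottom segment of $f'$.
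\end{defn}

A window and its mass $M$ are shared by all states that agree with $\gamma$ outside $Y$. If $\#Y\geq2$, then $M\geq2$. Proposition \ref{PropMoves} gives the following operations, in which the cursor starts and ends in $Y$.
\begin{itemize}
\item[(W1)] The cursor moves along the bottom row of $\gamma_Y$, read from $f'$, at a cost proportional to the lengths of the segments crossed.
\item[(W2)] A walk in $\gamma_Y$ whose top arcs avoid $f$ and whose bottom arcs avoid $f'$ has a cost proportional to the total length of the segments in its arcs.
\item[(W3)] Passing to a state that differs only at $O(1)$ letters of $Y$ costs $O(M)$.
\end{itemize}
For (W3), apply Proposition \ref{PropMoves}(c) to the set of changed letters, exempting the top segment that contains $f$ and the bottom segment that contains $f'$.

\begin{lem}\label{LemSplit}
Let $(Y,f)$ be a window of mass $M$. Suppose that $Y=A\sqcup B$, where $\rho_Y$ preserves $A$ and $B$ and is even on each. Suppose that $f\in A$, and let $h\in B$. At cost $O(M)$ we can change $\gamma$ on $Y$ so that $\gamma_Y$ consists of an ordering of $A$ beginning with $f$, followed by an ordering of $B$ beginning with $h$.
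\end{lem}

\begin{proof}
During this proof we write $\gamma,\delta,\rho$ for $\gamma_Y,\delta_Y,\rho_Y$. Note that $f'\in A$.

A \term{run} is a maximal arc of a cyclic row that is contained in $A$ or in $B$. Since $\rho$ preserves $A$, the letters $\gamma(y)$ and $\delta(y)$ always lie in the same part. So the set $K$ of last letters of runs is the same for both rows. Put $K_A=K\cap A$ and $K_B=K\cap B$. The restrictions $\gamma_K$ and $\delta_K$ both exchange $K_A$ and $K_B$, and so
$$\theta=\delta_K\gamma_K$$
preserves each of them. Our aim is to reduce $K$ to two letters.

Let $(b_1~\cdots~b_{k+1})$ be a cycle of $\theta$ with $k\geq1$, and put $c_i=\gamma_K(b_i)$. The arcs $U_i$ of Lemma \ref{LemWalk} are distinct top runs in the part that does not contain the $b_j$. The arcs $V_i$ are the bottom runs ending at $b_2,\dots,b_{k+1}$. So (W2) allows this walk whenever the $U_i$ avoid $f$ and the $V_i$ avoid $f'$.

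The walk joins the $U_i$ to the top run following $b_{k+1}$, and joins the $V_i$ to the bottom run ending at $b_1$. Thus $b_1,\dots,b_k$ and $c_1,\dots,c_k$ leave $K$, and $b_{k+1}$ becomes a fixed point of $\theta$. The other cycles of $\theta$ in the same part, and the runs that they use, are unchanged. We call this \term{contracting} the cycle.

\textbf{Step 1:} \textit{Contracting the cycles in $K_A$.} Move the cursor to $f'$ and then sweep it to the right. Whenever it reaches a letter $b_1\in K_A$ that is not fixed by $\theta$, contract the cycle of $b_1$.

The $U_i$ lie in $B$, so they avoid $f$. All letters of $K_A$ already passed are fixed by $\theta$, so the $V_i$ lie ahead of the cursor. They avoid $f'$, because the run containing $f'$ ends at the first letter of $K_A$ in the sweep. After the contraction the cursor is at the end of $V_1\cdots V_k$.

Each top segment is therefore moved at most once, and each bottom segment is moved or crossed at most once. The total cost is $O(M)$, and afterwards $\theta$ is the identity on $K_A$.

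\textbf{Step 2:} \textit{Merging the cycles in $K_B$.} Read from $f'$, the letters of $K$ occur in the bottom row as
$$y_0~w_1~y_1~w_2~y_2~\cdots~w_{r-1}~y_{r-1}~w_r,\qquad y_i\in K_A,\quad w_i\in K_B.$$
By Step 1, $\gamma_K(y_i)=w_i$ for $1\leq i<r$. Let $\eta$ be the permutation $\gamma_K\delta_K$ of $K_A$. It is conjugate by $\delta_K$ to the restriction of $\theta$ to $K_B$.

For $1\leq i<j<r$, the letters $y_i,w_i,y_j,w_j$ occur in this cyclic order on top and in the opposite order on the bottom. The flip on them multiplies $\gamma$ and $\delta$ on the right by $(y_i~y_j)(w_i~w_j)$. It preserves $K$, and it exchanges the bottom runs ending at $y_i$ and $y_j$ and the top runs ending at $w_i$ and $w_j$. Because
$$(w_i~w_j)\,\gamma_K=\gamma_K\,(y_i~y_j)\quad\text{and}\quad(w_i~w_j)\,\delta_K=\delta_K\,(y_{i-1}~y_{j-1})\quad\text{on }K_A,$$
the flip keeps $\theta$ equal to the identity on $K_A$ and replaces $\eta$ by
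\begin{equation}\label{EqEta}
\eta\,(y_{i-1}~y_{j-1})\,(y_i~y_j).
\end{equation}

To bound its cost, apply Proposition \ref{PropMoves}(c) to the four letters. Exempt the top segments of $y_i$ and $y_j$, and the bottom segment of $w_i$. The top runs ending at $w_i$ and $w_j$ lie in $B$ and avoid $f$, so one of the exempted top segments contains $a$. The cost is thus proportional to the total length of the window's segments in these two top runs and in the bottom arc $(w_i,y_j]$.

Suppose that $\eta$ has at least three cycles. Let $j$ be least such that $y_0,\dots,y_j$ meet three cycles. Let $i<j$ be greatest such that $y_{i-1}$ and $y_i$ lie in different cycles. Then $y_i$ and $y_{j-1}$ share a cycle, $y_{i-1}$ lies in a second, and $y_j$ lies in a third. By \eqref{EqEta}, the flip merges these three cycles. Renumber the letters by their new bottom positions and repeat.

After this flip $y_0,\dots,y_j$ lie in one cycle, so the next flip uses only indices greater than $j$. Different flips therefore use different top runs and disjoint bottom arcs, and the cursor only moves to the right between them. At total cost $O(M)$, we reach a state in which $\theta$ has at most two cycles in $K_B$.

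\textbf{Step 3:} \textit{Contracting the cycles in $K_B$.} Contract each of these cycles that is not a fixed point. Now the $V_i$ lie in $B$ and avoid $f'$. If the top run containing $f$ follows a letter of the cycle, number the cycle so that this letter is $b_{k+1}$. Then the $U_i$ avoid $f$. There are at most two contractions, so the cost is $O(M)$. Afterwards $\#K\leq4$.

\textbf{Step 4:} \textit{Removing the last runs.} Since $\#K_A=\#K_B$, we can permute the values of $\gamma$ on $K$ to obtain a permutation $\gamma_0$ that preserves $A$ and $B$. Both $\gamma_0$ and $\rho^{-1}\gamma_0$ have at most four cycles. As $\rho$ is even on each part, Lemma \ref{LemComplete} applies to $A$ and to $B$ separately. It changes $O(1)$ values and gives $\gamma_1$ such that the cycles of both $\gamma_1$ and $\rho^{-1}\gamma_1$ are $A$ and $B$.

Put $h'=\rho^{-1}(h)$. Then $(f~h)\,\gamma_1$ and $\rho^{-1}(f~h)\,\gamma_1=(f'~h')\,\rho^{-1}\gamma_1$ are single cycles. So $(f~h)\,\gamma_1$ is a state of the required form. It differs from $\gamma$ at $O(1)$ letters, and (W3) reaches it at cost $O(M)$.
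\end{proof}

\begin{thm}\label{ThmWindow}
Let $\gamma,\gamma'\in F(\rho)$ agree outside $Y$, and let $(Y,f)$ be a window of mass $M$. For $b,b'\in Y$, the distance from $\pt{\gamma,b}$ to $\pt{\gamma',b'}$ is $O(M\log\#Y)$.
\end{thm}

\begin{proof}
Let $r=\#Y$. If $r=1$ there is nothing to prove, and if $2\leq r\leq100$ we use (W1) and (W3). Suppose that $r>100$. We first find a partition to which Lemma \ref{LemSplit} applies, with both parts non-empty and of size at most $0.9\,r$. Since $\rho_Y$ is even, it is enough that it be even on one part.

\textbf{Case 1:} \textit{Every cycle of $\rho_Y$ has length at most $r/4$.} Take a union of cycles whose size is between $3r/8$ and $5r/8$. If $\rho_Y$ is odd on it, remove one cycle of even length. The resulting set has size between $r/8$ and $5r/8$, and we use it and its complement.

\textbf{Case 2:} \textit{Some cycle has length $L>r/4$.} Choose an odd $\ell$ with $|\ell-L/2|\leq1$. Choose $e$ in this cycle so that, with $q=\rho_Y^\ell(e)$ and $p=\rho_Y(q)$, we have $e\notin\{f,f'\}$ and $q\neq f'$. This excludes at most three letters.

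Both $p$ and $q$ differ from $e$. So Lemma \ref{LemComplete} with $P=\{e\}$, followed by (W3), lets us arrange at cost $O(M)$ that $\gamma_Y(e)=\gamma'_Y(e)=p$. The two states now agree outside $Y^-=Y\setminus\{e\}$. In both of them $e$ is followed by $p$ on top and by $q$ on the bottom. Deleting $e$ shows that $\rho_{Y^-}$ sends
$$\rho_Y^{-1}(e)\mapsto p,\qquad q\mapsto\rho_Y(e),$$
and agrees with $\rho_Y$ elsewhere. In particular it still sends $f'$ to $f$. The segments of $e$ are absorbed by the top segment of $p\neq f$ and the bottom segment of $q\neq f'$. So $(Y^-,f)$ is a window of mass $M$.

The permutation $\rho_{Y^-}$ has a cycle of odd length $\ell$, where $r/10\leq\ell\leq r/2+1$. We replace $Y$ by $Y^-$ and use this cycle and its complement.

In either case, name the parts so that $f\in A$, and fix $h\in B$. Apply Lemma \ref{LemSplit} to $\gamma$ and to $\gamma'$, obtaining $\gamma_1$ and $\gamma_1'$. In each of these, the bottom row on $Y$ consists of an ordering of $A$ beginning with $f'$ and an ordering of $B$ beginning with $\rho_Y^{-1}(h)$.

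Let $\gamma_2$ agree with $\gamma_1'$ on $A$ and with $\gamma_1$ elsewhere. Its rows on $Y$ consist of the orderings of $A$ from $\gamma_1'$ and the orderings of $B$ from $\gamma_1$, so it is a state. Now $\gamma_1$ and $\gamma_2$ agree outside $A$, while $\gamma_2$ and $\gamma_1'$ agree outside $B$.

Both $(A,f)$ and $(B,h)$ are windows. In each of them, the two exempted segments contain all of the other part, and the remaining segments are those of $(Y,f)$. Their masses therefore add up to at most $M$. We apply the same procedure to these two windows, moving the cursor from one to the other at cost $O(M)$.

The recursion has depth $O(\log r)$. At each depth the masses of the windows add up to at most $M$, so the work at that depth costs $O(M)$.
\end{proof}

\section{Proof of the Effective Classification}\label{SecProof}

Let $\sigma$ be the invariant of a labeled Rauzy Class. It has $m$ marked letters, and its support has size $s=n-1-m$. For $g\geq2$ we have $2g-1\leq s\leq4g-4$. Let $\Lambda$ be the sum of
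\begin{itemize}
\item the number $n$,
\item the number $s\log s$, if the class is non-hyperelliptic, and
\item the number $m\log(m+1)$, if we are considering the labeled class.
\end{itemize}
Then $\Lambda$ is comparable to the entry of the table in Theorem \ref{ThmMain}. Let $N$ be the set of marked letters other than $a$, and let $X=S\setminus N$.

\subsection{Marked Points}

Fix an ordering of $N$. A state is \term{gathered} if $N$ forms a word immediately preceding $a$ in the top row. The same word then immediately precedes $\sigma^{-1}(a)$ in the bottom row. A gathered state is \term{sorted} if this word is in the fixed order. Any two sorted states agree outside $X$.

\begin{lem}\label{LemSort}
Every $[\alpha,a]$ is at distance $O(n)$ from $[\alpha_1,a]$ for a gathered state $\alpha_1$. A further $O(n+m\log(m+1))$ moves lead to $[\alpha_2,a]$, where $\alpha_2$ is sorted and is obtained from $\alpha_1$ by renaming letters of $N$.
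\end{lem}

\begin{proof}
Let $N'\subseteq N$, and let $W$ be a word in the cyclic bottom row that contains the cursor and does not begin with a letter of $N'$. We claim that $O(\#W)$ moves bring the letters of $N'$ to the end of $W$, preserving their order and the order of the other letters.

Ignoring any final letters from $N'$, write $W=A_1B_1\cdots A_kB_kA_{k+1}$. Here the $B_i$ are non-empty words in $N'$ and the $A_i$ are non-empty words in its complement. Assume $k\geq1$, and let $b_i$ and $c_i$ be the last letters of $A_i$ and $B_i$. Marked letters have the same predecessor in both rows, so $U_i=B_i$ and $V_i=A_{i+1}$. Lemma \ref{LemWalk} applies and proves the claim.

To gather the state, take $N'=N$ and let $W$ be the whole bottom row, read from $\sigma^{-1}(a)$. To sort it, let $W$ be the word on $N$ preceded by one letter, and number the letters of $N$ in binary according to the fixed order. For each binary digit, starting with the least significant, apply the claim to the letters whose digit is $1$. This is a radix sort with $O(\log(m+1))$ passes, each of cost $O(m)$.
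\end{proof}

\subsection{The Upper Bound}

\begin{prop}\label{PropUpper}
Every class $\RRR$ as in Theorem \ref{ThmMain} has diameter $O(\Lambda)$.
\end{prop}

\begin{proof}
Consider two pairs in the same labeled Rauzy Class. By Lemmas \ref{LemStandard} and \ref{LemSort}, we may replace them by $[\alpha,a]$ and $[\alpha',a]$, where $\alpha\sim\alpha'$ are sorted. This costs $O(n+m\log(m+1))$. In the non-labeled class it costs only $O(n)$, because sorting does not change the underlying permutation.

\textbf{Case 1:} \textit{The states are not flexible, or $s<100$.} By Lemma \ref{LemMarked}, $\alpha_X\sim\alpha_X'$. If $s<100$, these restrictions are connected by $O(1)$ switches. If the states are not flexible, the restrictions differ at most in the position of the marked letter $a$, and one switch suffices. The switches lift by Lemma \ref{LemRestrict}, and each costs $O(n)$.

\textbf{Case 2:} \textit{The states are flexible and $s\geq100$.} By Proposition \ref{PropInstall}, $O(n)$ moves lead to $\pt{\gamma,b}$ and $\pt{\gamma',b'}$, where $\gamma$ and $\gamma'$ agree outside $Y=R\setminus N$ and $b,b'\in Y$. Consider the window $(Y,a)$. The word on $N$ follows the same letter in both rows, so it lies in the two exempted segments. The mass is therefore at most $2\,\#Y\leq2s$. Theorem \ref{ThmWindow} connects the two pairs in $O(s\log s)$ moves.

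Finally, consider two permutations in the same Extended Rauzy Class. By Lemma \ref{LemStandard}, we may assume that they are represented by standard pairs $\pp=[\alpha,a]$ and $\qq$. Choose a letter $b$ whose $\sigma$-cycle corresponds to a singularity of the same degree as the marked singularity of $\qq$. Move the cursor of $\pp$ to $b$. Then use Left Rauzy Moves to rotate the part of the top row before $z$ until it begins with $b$. This is an outer switch move of \cite{Fic}, and it costs at most $2n$ moves. The new standard pair has the same state $\alpha$, with $b$ in the role of $a$. By Theorem \ref{ThmKnown}(i) it lies in the non-labeled Rauzy Class of $\qq$, and the bound above applies.
\end{proof}

\subsection{The Lower Bound}

\begin{lem}\label{LemCount}
For every class $\RRR$ as in Theorem \ref{ThmMain}, $\Lambda=O(n+\log\#\RRR)$.
\end{lem}

\begin{proof}
By Lemma \ref{LemMarked}, a labeled class contains gathered states with all $(\#N)!$ orderings of $N$. This accounts for the term $m\log(m+1)$. It remains to count permutations in a non-hyperelliptic Rauzy Class with $s\geq100$.

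Let $\pi$ be an even permutation of $r\geq2$ letters. We claim that $\#F(\pi)\geq(r-2)!$. Choose the values of a state at $r-2$ fixed letters, one at a time. When $k$ values remain unused, at most one closes a cycle in the top row and at most one closes a cycle in the bottom row. So at least $k-2$ values are allowed. By Lemma \ref{LemComplete}, each resulting partial assignment extends to a state.

Apply this to $\rho_Y$ for the window of Case 2 above, where $\#Y\geq s-21$. We obtain at least $(s-23)!$ states $\Psi(\gamma,a)$ in the class, with distinct restrictions to $X$. If two of them give the same permutation, they differ by a renaming that commutes with $\sigma$ and fixes $a$. The action of this renaming on $X$ is determined by the image of one letter from each non-trivial cycle, so there are at most $s^{s/2}$ possibilities. Hence
$$\log\#\RRR\geq\log\frac{(s-23)!}{s^{s/2}}\geq\frac12\,s\log s-O(s).\qedhere$$
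\end{proof}

\begin{lem}\label{LemLower}
For every class $\RRR$ as in Theorem \ref{ThmMain}, $n+\log\#\RRR=O(\diam\RRR)$.
\end{lem}

\begin{proof}
Each element has at most eight neighbors, so $\#\RRR\leq9^{\diam\RRR}$. Also $\diam\RRR\geq1$, since $[\alpha,b]$ is not standard for $b\neq a$. It remains to show that $\diam\RRR\geq cn-O(1)$ for some absolute $c>0$.

Let $I$ and $D$ be the largest numbers of letters that occur in the same order, respectively in opposite orders, in the two rows of a pair. They do not depend on the labeling. Every move relocates one letter, so it changes $I$ and $D$ by at most one. Let $\alpha$ be a gathered state of the class.

\textbf{Case 1:} \textit{$m\geq0.9\,n$.} With the cursor outside $N$, we have $I\geq m-1$. With the cursor in the middle of the word on $N$, its two halves occur in opposite orders, and $I\leq m/2+(n-m)+2$. The difference is at least $0.35\,n-3$.

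\textbf{Case 2:} \textit{$m<0.9\,n$ and the class is hyperelliptic.} Let $x_1,\dots,x_s$ be the letters of the support in their top order. With the cursor at $x_1$, they occur on the bottom as $x_s\cdots x_1$, and $D\geq s$. With the cursor at $x_{k+1}$, where $k=\lfloor s/2\rfloor$, they occur as $x_k\cdots x_1x_s\cdots x_{k+1}$. The letters $a$ and $z$ and the word on $N$ contribute at most three to $D$, so $D\leq s/2+4$. Since $s>0.1\,n-1$, the difference is at least $n/20-5$.

\textbf{Case 3:} \textit{$m<0.9\,n$ and the class is non-hyperelliptic.} Again $s>0.1\,n-1$. For large $n$, the count in Lemma \ref{LemCount} gives $\log\#\RRR\geq n$, and the first inequality of this proof applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropUpper} and Lemmas \ref{LemCount} and \ref{LemLower},
$$\diam\RRR=O(\Lambda),\qquad\Lambda=O(n+\log\#\RRR),\qquad n+\log\#\RRR=O(\diam\RRR).$$
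The three quantities are therefore comparable. The final statement follows from Theorem \ref{ThmKnown}(i), since $\Lambda=O(n\log n)$.
\end{proof}

\section{Further Work}\label{SecFurther}

Theorem \ref{ThmMain} fails for paths that use only forward moves. Consider an irreducible pair in which the two positions of each letter differ by at most two, such as the pairs $\Xi(\AAA)$ of \cite[Definition 2.27]{Fic}. Follow a forward path from it to a standard pair, and let $T(k)$ be the first time at which the last letter of one row has position at most $k$ in the other row. Up to time $T(k)$, the first $k$ positions of both rows are unchanged. So the letter in question started at position at most $k+2$ in the row that it now ends, and it stayed there until time $T(k+2)$. A forward move advances a letter by at most one position. Hence $T(k)\geq T(k+2)+n-k-2$ for $k+2<n$, and $T(1)\geq(n-3)^2/4$.

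The quadratic bound of \cite{DM3} is thus of the right order for forward paths in the worst case. We do not know whether two \emph{standard} pairs in the same class are always connected by $O(n\log n)$ forward moves. It would also be of interest to obtain reasonable constants in Theorem \ref{ThmMain}, and to extend it to the generalized permutations associated with Quadratic Differentials.

\end{document}
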